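# Deforming a large pseudoholomorphic disc by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov proved that a pseudoholomorphic disc can be deformed, with an arbitrarily small loss of radius, so as to have any nearby centre and tangent vector. We give a short proof. In an $L^4$ norm with a steep Gaussian weight, $\bar\partial$ has an explicit right inverse of small norm, and the nonlinear Cauchy–Riemann equation becomes a contraction. The proof also covers Lipschitz almost complex structures, which is sharp on the Hölder scale.

## 1. Introduction

Write $z=x+iy$, $\bar\partial=\frac12(\partial_x+i\partial_y)$, $D_r=\{|z|<r\}$ and $D=D_1$. Let $M$ be a smooth manifold of dimension $2n$ with an almost complex structure $J$. A $C^1$ map $f:D_r\to M$ is *$J$-holomorphic* if
$$E(f):=f_x+J(f)f_y=0 .$$
We regard $f_x(0)$ as a point of $TM$, so it also records the centre $f(0)$.

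**Theorem 1** (Kruglikov [K1, Theorem 1]). *Let $J$ be smooth, let $f_0:D_R\to M$ be $J$-holomorphic, and put $v_0=\partial_xf_0(0)$. For every $r\in(0,R)$ there is a neighbourhood $V$ of $v_0$ in $TM$ such that for each $v\in V$ there is a $J$-holomorphic disc $f_v:D_r\to M$ with $\partial_xf_v(0)=v$.*

We do not assume that $f_0$ is injective or immersed, and we do not need the hypothesis $v_0\neq0$ of [K1]. The theorem immediately gives upper semicontinuity of the Kobayashi–Royden pseudonorm
$$F_M(v)=\inf\{1/r:\ \text{some $J$-holomorphic } f:D_r\to M \text{ has } f_x(0)=v\}.$$

### Earlier proofs

The displacement $u$ of a nearby disc from $f_0$ satisfies an equation of the form
$$\bar\partial u=B_1u+B_2\bar u+\text{higher-order terms}.$$
On a small disc the Cauchy transform has small norm and absorbs the linear term. On a large disc it does not. This is the difficulty in the theorem.

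* Kruglikov [K1] moves the centre using Gromov compactness and a degree argument. He then moves the direction by an iteration involving polynomial approximation.
* Ivashkovich and Rosay [IR, Theorem A1] gave the standard proof, valid for $J\in C^{1,\alpha}$. They pass to an embedded disc, straighten it, linearize, and use a separate solvability theorem for the linearized system. They remark that they know neither a reduction to a small perturbation problem nor a way to avoid differentiating $J$.
* Sukhov and Tumanov [ST] obtain a general deformation theory that includes higher jets. They use Fredholm theory, the adjoint equation, the similarity principle, a finite-rank correction and the inverse function theorem.
* The note [K2] proposes a short argument based on the map $f\mapsto f+T(q(f)\partial f)$, where $T$ is the Cauchy transform and $q(f_0)=0$. In the arXiv version, the derivative of this map at $f_0$ is taken to be the identity. This omits the term $u\mapsto T\big((dq(f_0)u)\,\partial f_0\big)$, which is exactly the difficulty above. The true derivative can have a kernel; see the example in [BK, §2].

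For every $\alpha\in(0,1)$ the theorem fails for some $J\in C^{0,\alpha}$. This is due to Ivashkovich, Pinchuk and Rosay [IPR] for $\alpha=\frac12$, and to Coffman and Pan [CP] in general.

### What is new

We change the norm and the Cauchy kernel so that the linear term is a small perturbation even on a large disc. One application of the contraction principle then produces the disc, with the prescribed centre and tangent vector. There is no linearized system to study. We use no Fredholm theory, duality, unique continuation or inverse function theorem, and no reduction to embedded discs.

The proof of Theorem 1 is §§2–4. The contraction uses only a Lipschitz bound, so it also gives the following result, proved in §5.

**Theorem 2.** *Theorem 1 holds for locally Lipschitz $J$. The discs can be chosen so that $f_v\to f_0$ in $C^1_{\rm loc}(D_r)$ as $v\to v_0$. They are of class $C^{k+1,\alpha}$ if $J\in C^{k,\alpha}$ with $k\ge1$ and $0<\alpha<1$.*

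In particular $F_M$ is upper semicontinuous for Lipschitz $J$. I know of no earlier proof below $C^{1,\alpha}$.

Several ingredients are borrowed. Using an exponential weight to obtain a contraction on a long interval is Bielecki's device for ordinary differential equations [B]. The kernel in §2 is a weighted Cauchy kernel of Berndtsson–Andersson type [BA], and the gain from a strictly subharmonic weight is familiar from Hörmander's $L^2$ estimates. Exponential coordinates along a disc, and factoring out powers of $z$ to control a jet, both appear in [ST].

### Tools

Besides the inequalities of Young and Hölder and the contraction principle, we use two classical analytic facts. Unless otherwise stated, function spaces consist of $\mathbb C^n$-valued functions on $D$, and $m$ is area measure.

**(A)** The Cauchy transform
$$Tg(z)=\frac1\pi\int_D\frac{g(\zeta)}{z-\zeta}\,dm(\zeta)$$
is bounded from $L^4$ to $W^{1,4}$, and $\bar\partial Tg=g$. Moreover $W^{1,4}$ embeds continuously in $C(\overline D)$. See [V, Ch. I] and [GT, Ch. 7].

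**(B)** If $J$ is smooth, a continuous $W^{1,4}_{\rm loc}$ map satisfying $E(f)=0$ almost everywhere is smooth. For completeness, §5.1 recalls the short proof.

## 2. A small right inverse of $\bar\partial$

For $\lambda>0$ put
$$\omega(z)=e^{-\lambda|z|^2},\qquad \|g\|_\lambda=\|\omega g\|_{L^4(D)} .$$
For fixed $\lambda$, this norm is equivalent to the usual norm on $L^4$.

**Lemma 1.** *For each $\lambda>0$ there is a bounded linear operator $P:L^4\to W^{1,4}$ such that*
$$\bar\partial Pg=g,\qquad Pg(0)=0,\qquad \|Pg\|_\lambda\le \frac{c}{\sqrt\lambda}\,\|g\|_\lambda ,$$
*where $c$ is an absolute constant.*

*Proof.* Define
$$Sg(z)=\frac1\pi\int_D\frac{e^{2\lambda\bar\zeta(z-\zeta)}}{z-\zeta}\,g(\zeta)\,dm(\zeta),\qquad Pg=Sg-Sg(0).$$
The kernel of $S-T$ is smooth on $\mathbb C\times\mathbb C$ and holomorphic in $z$. Hence (A) gives everything except the last inequality.

Extend $g$ by zero and put $k(z)=\omega(z)/(\pi|z|)$. The identity
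$$2\operatorname{Re}\big(\bar\zeta(z-\zeta)\big)=|z|^2-|\zeta|^2-|z-\zeta|^2$$
gives the pointwise bound $\omega|Sg|\le k*(\omega|g|)$. Estimate $Sg$ by Young's inequality and $Sg(0)$ by Hölder's inequality:
$$\|Pg\|_\lambda\le\Big(\|k\|_{L^1(\mathbb C)}+\|k\|_{L^{4/3}(\mathbb C)}\,\|\omega\|_{L^4(\mathbb C)}\Big)\|g\|_\lambda .$$
The three norms in parentheses are finite. By the substitution $z\mapsto z/\sqrt\lambda$, they are constant multiples of $\lambda^{-1/2}$, $\lambda^{-1/4}$ and $\lambda^{-1/4}$ respectively. ∎

## 3. The contraction

**Lemma 2.** *Given $L,\rho>0$, there are $\eta,C>0$ with the following property. Let $A(z,u)\in\operatorname{End}_{\mathbb R}(\mathbb C^n)$ and $b(z,u)\in\mathbb C^n$ be defined for $z\in D$ and $u\in\mathbb C^n$, $|u|\le\rho$. Suppose that they are measurable in $z$ and $L$-Lipschitz in $u$, and that*
$$A(z,0)=0,\qquad \beta:=\|b(z,0)/z\|_{L^4}\le\eta .$$
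*Then the equation*
$$\bar\partial u=A(z,u)\,u_y+b(z,u) \tag{1}$$
*has a solution $u\in W^{1,4}$ with $|u|\le\rho$, $\|u\|_{W^{1,4}}\le C\beta$, and $u(z)=o(|z|)$ as $z\to0$.*

*Proof.* Fix $\lambda$ so large that $cL/\sqrt\lambda\le\frac14$. For $g\in L^4$ put
$$w=Pg,\qquad u=zw .$$
Then $\bar\partial u=zg$. Also $u=o(|z|)$, because $w$ is continuous and $w(0)=0$. By Lemma 1 and (A), there is a constant $K=K(\lambda)$ such that
$$\sup|w|\le K\|g\|_\lambda,\qquad \|u_y\|_\lambda\le\|u\|_{W^{1,4}}\le K\|g\|_\lambda .$$
Now choose $\delta>0$ with $K\delta\le\rho$ and $2LK^2\delta\le\frac14$. On the closed ball $\|g\|_\lambda\le\delta$, equation (1) reads $g=G(g)$, where
$$G(g)=\frac1z\Big(A(z,u)\,u_y+b(z,u)\Big).$$

Let $g,\tilde g$ lie in this ball. Since $|u-\tilde u|=|z|\,|w-\tilde w|$ and $|A(z,\tilde u)|\le L|z|\,|\tilde w|$, the factor $1/z$ cancels:
$$|G(g)-G(\tilde g)|\le L|w-\tilde w|+L|w-\tilde w|\,|u_y|+L|\tilde w|\,|u_y-\tilde u_y| .$$
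Apply Lemma 1 to the first term and the bounds involving $K$ to the other two:
$$\|G(g)-G(\tilde g)\|_\lambda\le\big(\tfrac14+2LK^2\delta\big)\|g-\tilde g\|_\lambda\le\tfrac12\|g-\tilde g\|_\lambda .$$
Finally, $\|G(0)\|_\lambda\le\beta$. So with $\eta=\delta/2$, the map $G$ is a contraction of the ball into itself. Its fixed point satisfies $\|g\|_\lambda\le2\beta$, and we may take $C=2K$. ∎

## 4. Proof of Theorem 1

Rescale $z$ so that $r=1<R$. We first give the disc the required 1-jet by a cut-off. We then correct it by Lemma 2, which leaves the 1-jet unchanged.

**Approximate discs.** In a chart around $f_0(0)$, write $v=(p,\xi)$ and put
$$\ell_v(z)=p+x\xi+yJ(p)\xi .$$
Then $\ell_{v_0}$ is the first-order Taylor polynomial of $f_0$. Let $\chi$ be a smooth cut-off, equal to $1$ near $0$ and supported in a small disc that $f_0$ maps into the chart. For $v$ in a small closed coordinate ball $V$ about $v_0$, define
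$$h_v=f_0+\chi\cdot(\ell_v-\ell_{v_0})$$
on that small disc, and $h_v=f_0$ elsewhere. The first-order Taylor polynomial of $h_v$ is $\ell_v$, and $h_{v_0}=f_0$. Therefore
$$\partial_xh_v(0)=v,\qquad\text{and}\qquad E(h_v)(z)=0\ \text{ whenever } z=0 \text{ or } v=v_0. \tag{2}$$

**The equation near $h_v$.** The pullback of the complex vector bundle $(TM,J)$ by $(v,z)\mapsto h_v(z)$ is trivial, because $V\times\overline D$ is convex. So there are complex-linear isomorphisms
$$e_v(z):\mathbb C^n\to (T_{h_v(z)}M,J)$$
depending smoothly on $(v,z)$. Fix a smooth Riemannian metric on $M$ and put
$$\Phi(z,u)=\exp_{h_v(z)}\big(e_v(z)u\big),$$
suppressing $v$ from the notation. Write $\Phi_u$ for the real differential in $u$. Then $\Phi(z,0)=h_v(z)$ and $\Phi_u(z,0)=e_v(z)$. By compactness there is $\rho>0$ such that $\Phi$ is defined and $\Phi_u$ is invertible on $V\times\overline D\times\{|u|\le\rho\}$.

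For $f(z)=\Phi(z,u(z))$, the chain rule gives
$$E(f)=\Phi_x+J\Phi_y+\Phi_uu_x+J\Phi_uu_y=2\Phi_u\big(\bar\partial u-A\,u_y-b\big), \tag{3}$$
where $J$ is evaluated at $\Phi(z,u)$ and
$$A=\tfrac12\big(i-\Phi_u^{-1}J\Phi_u\big),\qquad b=-\tfrac12\Phi_u^{-1}\big(\Phi_x+J\Phi_y\big).$$
These coefficients have three properties.

1. *$A(z,0)=0$.* This holds because $e_v(z)$ is complex-linear.
2. *$A$ and $b$ are $L$-Lipschitz in $u$, with $L$ independent of $v$ and $z$.* Indeed, they are smooth on the compact convex set $V\times\overline D\times\{|u|\le\rho\}$.
3. *$\|b(z,0)/z\|_{L^4}\to0$ as $v\to v_0$.* Indeed, $b(z,0)=-\frac12e_v(z)^{-1}E(h_v)(z)$ is smooth in $(v,z)$. By (2) it vanishes when $z=0$ and when $v=v_0$, so it is $O(|z|\,|v-v_0|)$.

**Conclusion.** For all $v$ close enough to $v_0$, Lemma 2 gives a solution $u$ of (1). Put $f_v(z)=\Phi(z,u(z))$. By (3) and (B), $f_v$ is a smooth $J$-holomorphic disc on $D$. Since $u=o(|z|)$, we have $f_v=h_v+o(|z|)$ in the chart. Hence $\partial_xf_v(0)=v$ by (2). ∎

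## 5. Regularity and Lipschitz structures

### 5.1. Regularity

We recall a standard argument. It uses interior regularity for the Laplacian, with the accompanying estimates [GT, Chs. 4, 6, 9]:

* if $\Delta f\in L^q_{\rm loc}$ with $1<q<\infty$, then $f\in W^{2,q}_{\rm loc}$;
* if $\Delta f\in C^{j,\alpha}_{\rm loc}$ with $j\ge0$ and $0<\alpha<1$, then $f\in C^{j+2,\alpha}_{\rm loc}$.

Let $J$ be locally Lipschitz, and let $f$ be a continuous $W^{1,4}_{\rm loc}$ solution of $E(f)=0$. Work in a chart and put $Q=J\circ f$. Then $Q\in W^{1,4}_{\rm loc}$, and locally $|\nabla Q|\le \mathrm{const}\,|\nabla f|$. From $f_x=-Qf_y$ and $f_y=Qf_x$ we get, in the sense of distributions,
$$\Delta f=(Qf_x)_y-(Qf_y)_x=Q_yf_x-Q_xf_y . \tag{4}$$
The second equality follows by mollifying $f$ with $Q$ fixed.

Thus $|\Delta f|\le\mathrm{const}\,|\nabla f|^2\in L^2_{\rm loc}$. So $f\in W^{2,2}_{\rm loc}$, and hence $f\in W^{1,q}_{\rm loc}$ for all $q<\infty$. Using (4) again gives $f\in W^{2,q}_{\rm loc}$ for all $q<\infty$. Therefore $f\in C^{1,\alpha}_{\rm loc}$ for all $\alpha<1$.

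If $J\in C^{k,\alpha}$ and $f\in C^{j,\alpha}_{\rm loc}$ with $1\le j\le k$, then the right side of (4) lies in $C^{j-1,\alpha}_{\rm loc}$, so $f\in C^{j+1,\alpha}_{\rm loc}$. By induction this proves (B) and the last assertion of Theorem 2.

### 5.2. Proof of Theorem 2

Let $J$ be locally Lipschitz. By §5.1, $f_0$ is of class $C^{1,3/4}$ near $\overline D$. We repeat §4, using §5.1 in place of (B). Only the choice of frame and properties 2 and 3 need new justification.

*The frame.* The map $(v,z)\mapsto h_v(z)$ is Lipschitz. Take a continuous complex frame of the pullback bundle and approximate its $n$ sections uniformly by Lipschitz sections, using a partition of unity. A close enough approximation is still a complex frame. Since $J$ is Lipschitz, the resulting map $\sigma=(h_v(z),e_v(z))$ from $V\times\overline D$ to the real frame bundle of $M$ is Lipschitz.

*Property 2.* We have $\Phi=\Psi(\sigma,u)$, where $\Psi((p,e),u)=\exp_p(eu)$ is smooth. So the chain rule (3) holds almost everywhere for $u\in W^{1,4}$, with
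$$A=\tfrac12\big(i-\Psi_u^{-1}J\Psi_u\big),\qquad b=-\tfrac12\big(\Psi_u^{-1}\Psi_\sigma\big)\sigma_x-\tfrac12\big(\Psi_u^{-1}J\Psi_\sigma\big)\sigma_y .$$
The three expressions in parentheses are Lipschitz in $u$, uniformly over the compact image of $\sigma$. The derivatives $\sigma_x,\sigma_y$ are measurable, uniformly bounded and independent of $u$; we set them to zero where they do not exist. This gives property 2 and measurability in $z$.

*Property 3.* The error $E(h_v)$ vanishes outside $\operatorname{supp}\chi$. In the chart it is bounded in $C^{0,3/4}$ uniformly in $v$. It vanishes at $z=0$ and tends to zero pointwise as $v\to v_0$. Hence $b(z,0)/z\to0$ almost everywhere, and
$$|b(z,0)/z|\le\mathrm{const}\,|z|^{-1/4}\in L^4(D).$$
Dominated convergence gives property 3. Thus the discs $f_v$ exist.

*Convergence.* By Lemma 2, $\|u\|_{W^{1,4}}\to0$ as $v\to v_0$. So the discs $f_v$ converge uniformly to $f_0$ and are bounded in $W^{1,4}$. The interior estimates in §5.1 then bound them in $C^{1,1/2}$ on compact subsets of $D$. The Arzelà–Ascoli theorem gives convergence in $C^1_{\rm loc}$. ∎

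**Remark.** Theorem 1′ of [K1] restates Theorem 1 for the system $\bar\partial f+a(f)\overline{\partial f}=0$, where the matrix $a\in C^{k,\alpha}$ vanishes along the given disc. Near that disc, this system is $E(f)=0$ for $J=N^{-1}iN$, where $N\xi=\xi+a\bar\xi$. Solutions satisfy $f_x=\partial f-a\overline{\partial f}$, so prescribing $\partial f(0)$ is equivalent to prescribing $f_x(0)$. Theorem 2 therefore contains that formulation for every $k\ge1$. For $k=0$ the counterexamples of [IPR, CP] apply.

## References

[B] A. Bielecki, *Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires*, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261–264.

[BA] B. Berndtsson and M. Andersson, *Henkin–Ramirez formulas with weight factors*, Ann. Inst. Fourier 32 (1982), no. 3, 91–110.

[BK] F. Bertrand and U. Kuzman, *Local approximation of non-holomorphic discs in almost complex manifolds*, arXiv:1704.01781.

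[CP] A. Coffman and Y. Pan, *Some nonlinear differential inequalities and an application to Hölder continuous almost complex structures*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 149–157; arXiv:0907.3307.

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[IPR] S. Ivashkovich, S. Pinchuk and J.-P. Rosay, *Upper semi-continuity of the Kobayashi–Royden pseudo-norm, a counterexample for Hölderian almost complex structures*, Ark. Mat. 43 (2005), 395–401; arXiv:math/0402331.

[IR] S. Ivashkovich and J.-P. Rosay, *Schwarz-type lemmas for solutions of $\bar\partial$-inequalities and complete hyperbolicity of almost complex manifolds*, Ann. Inst. Fourier 54 (2004), 2387–2435; arXiv:math/0310474.

[K1] B. Kruglikov, *Existence of close pseudoholomorphic disks for almost complex manifolds and an application to the Kobayashi–Royden pseudonorm*, Funct. Anal. Appl. 33 (1999), 38–48; arXiv:math/0002190.

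[K2] B. Kruglikov, *Deformation of big pseudoholomorphic disks and application to the Hanh pseudonorm*, arXiv:math/0304166.

[ST] A. Sukhov and A. Tumanov, *Deformations and transversality of pseudo-holomorphic discs*, J. Anal. Math. 116 (2012), 1–16; arXiv:0909.4899.

[V] I. N. Vekua, *Generalized Analytic Functions*, Pergamon, 1962.
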